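# Vegetation Bands under Fractional Water Transport: Exact Hopf Bifurcation and Sharp Migration Speeds

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the vegetation-water model of Jannelli and Speciale, in which a derivative of order $1+\alpha$, with coefficient $\nu$, joins water advection to water diffusion. Their approximate Hopf speed is proportional to $\nu$. We determine the Hopf points exactly, for all $\alpha\in[0,1]$ and $\nu>0$, and prove that periodic traveling waves bifurcate from them. For $\alpha<1$ the Hopf speed grows like $\nu^{1/(1+\alpha)}$, so the linear law fails for every $0<\alpha<1$. We then prove that no periodic wave, whatever its amplitude or wavelength, is faster than $(C^*_\alpha+o(1))\nu^{1/(1+\alpha)}$. The constant $C_\alpha^*$ is explicit and is the best one independent of the rainfall.

## 1. Introduction

On arid hillsides, vegetation often forms bands that migrate uphill. We consider the following model for the plant density $u$ and the water density $w$:

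$$
u_t=u_{xx}-mu+u^2w,\qquad w_t=\nu D^{1+\alpha}w-w-u^2w+a. \tag{1}
$$

Here $a$ is the rainfall, $m$ the plant loss and $\nu$ the strength of water transport. The case $\alpha=0$ is the Klausmeier model [2], and $\alpha=1$ is the Klausmeier–Gray–Scott model. Throughout, $0<m<2$ and $a>2m$. The upper vegetated state is

$$
U_+=\frac{a+\sqrt{a^2-4m^2}}{2m},\qquad W_+=\frac m{U_+}.
$$

For $\alpha=0$, Sherratt [3] studied the fastest patterns to leading order in $\nu$. He obtained the Hopf speed $\nu m/(1+U_+^2-m)$, which is less than $\nu m/(2-m)$, and the direction of bifurcation. Van der Stelt et al. [4] analyzed the onset of patterns with advection and diffusion of water. Eigentler and Sherratt [5] computed leading-order Hopf loci under nonlocal seed dispersal. Reaction systems with the symmetric fractional Laplacian are treated in [6, 7].

The closest work is that of Jannelli and Speciale [1], who introduced the traveling-wave form of (1) with a Caputo derivative. They replaced the difference between the fractional term and a first-order term by a small undetermined constant $k_\alpha$. This led to a Hopf speed [1, Eq. (24)] that is proportional to $\nu$ for fixed $k_\alpha$. Their simulations show oscillations at nearby speeds.

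In this paper we keep the fractional term and the plant diffusion in full. Our aim is to find the exact Hopf speed, to prove that patterns exist, and to bound the speed of all periodic patterns, including those far from the bifurcation.

Section 2 introduces the traveling-wave problem. Section 3 gives the Hopf points, their dependence on $\nu$ and $\alpha$, and the bifurcating patterns. Section 4 proves the sharp speed bound, and Section 5 concludes.

## 2. Traveling wave solution and reduced model

We set

$$
\beta=1+\alpha,\quad s=\sin\frac{\pi\alpha}2,\quad \sigma=\cos\frac{\pi\alpha}2,\quad q=U_+^2>1,\quad b=1+q,\quad \gamma=2mq .
$$

Since $a=mb/\sqrt q$, we have

$$
\rho_0:=\gamma/b^2=2m^3/a^2<1,\qquad m<X_0:=\gamma/b<b .
$$

With $z=x-ct$, traveling waves of (1) satisfy

$$
U''+cU'-mU+U^2W=0,\qquad \nu D^\beta W+cW'-W-U^2W+a=0. \tag{2}
$$

In [1] the Caputo derivative has a finite lower terminal. Such a derivative of a nonconstant periodic function cannot have the same period [8], so exactly periodic patterns require the terminal $-\infty$, as in [9]. We make this choice. Thus

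$$
D^\beta e^{ikz}=k^\beta(-s+i\sigma)e^{ikz}\qquad(k>0),
$$

with the conjugate symbol for negative wavenumbers. For $0<\alpha<1$ one has the Marchaud representation [10]

$$
D^\beta W(z)=\frac1{\Gamma(-\beta)}\int_0^\infty\frac{W(z-y)-W(z)+yW'(z)}{y^{1+\beta}}\,dy,\qquad \Gamma(-\beta)>0 .
$$

Three properties follow for all $\alpha\in[0,1]$:

- $D^\beta W\le0$ at a global maximum of $W$.
- $\int W D^\beta W\le0$ over a period.
- The adjoint $D^{\beta*}$ maps $C_c^\infty$ into $L^1$.

A *periodic wave* is a smooth, nonconstant, periodic solution of (2).

**Lemma 1.** *Every periodic wave satisfies $U>0$ and $0<W\le a$.*

*Proof.* We have $(1+U^2)W\ge a$ at a minimum of $W$, and $(1+U^2)W\le a$ at a maximum. At a minimum of $U$, $mU=U''+U^2W\ge0$. If this minimum were zero, uniqueness for the first equation would give $U\equiv0$, and then $W\equiv a$. ∎

The change of terminal loses none of the periodic patterns that the system of [1] can approach.

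**Proposition 2.** *Let $0<\alpha<1$. Let $(U,W)$ solve the system with lower terminal $0$ on $[0,\infty)$, with $W'$ locally absolutely continuous. If its difference from a continuous periodic pair tends to zero as $z\to\infty$, then that pair is a smooth solution of (2).*

*Proof.* Extend $W$ by $W(0)$ for $z<0$. On $z>0$, the distribution $D^\beta W$ equals the Caputo derivative plus $W'(0)z^{-\alpha}/\Gamma(1-\alpha)$. Test the equations with $\phi(\cdot-nL)$, where $\phi\in C_c^\infty$ and $L$ is the period, and let $n\to\infty$. Since $D^{\beta*}\phi\in L^1$, dominated convergence shows that the periodic pair solves (2) in distributions. The symbols of the linear parts grow like $k^2$ and $|k|^\beta$, so smoothness follows by bootstrapping. ∎

## 3. Hopf Bifurcation of the Migration Speed

### 3.1. The exact Hopf points

For $k\ge0$ put

$$
A(k)=m+k^2-ick,\qquad B(k)=1-ick+\nu k^\beta(s-i\sigma).
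$$

The linearization of (2) at $(U_+,W_+)$ has a solution proportional to $e^{ikz}$ exactly when

$$
\Delta(k,c):=(m-k^2+ick)\,(B(k)+q)-\gamma=0. \tag{3}
$$

The Laplace transform of the linearized Caputo system gives the same characteristic function. A real solution $(k,c)$ of (3) with $k>0$ is called a *Hopf point*.

Write $X=m-k^2$, $r=\nu k^\beta$ and $P=b+sr$. Then $\operatorname{Im}\Delta=ck(P-X)-X\sigma r$. This vanishes exactly when

$$
c=\frac{\nu k^{\alpha}\,(m-k^2)\cos(\pi\alpha/2)}{1+U_+^2-m+k^2+\nu k^{1+\alpha}\sin(\pi\alpha/2)} . \tag{4}
$$

In that case $\operatorname{Re}\Delta=\Phi(X,r)-\gamma$, where

$$
\Phi(X,r)=XP(1+T^2),\qquad T=\frac{\sigma r}{P-X}. \tag{5}
$$

For $0<X<b$ and $r>0$, both partial derivatives of $\Phi$ are positive. Also $\Phi(X,0)=bX$, and $\Phi\to\infty$ as $r\to\infty$. Hence $\Phi=\gamma$ defines a smooth curve $X=\mathcal X(r)$ with $\mathcal X'<0$, decreasing from $X_0$ to $0$.

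For $0\le k<\sqrt m$, let $R(k)$ be the unique positive root of $\Phi(m-k^2,r)=\gamma$. After clearing denominators, this equation is at most cubic in $r$. Put

$$
N(k)=R(k)/k^\beta .
$$

This function tends to infinity at both ends of $(0,\sqrt m)$. We call a Hopf point *simple* if $N'(k)\neq0$.

**Theorem 3.** *Let $\alpha\in[0,1]$ and $\nu>0$.*

1. *The Hopf points are exactly the pairs with $0<k<\sqrt m$, $N(k)=\nu$ and $c$ given by (4). The state $(U_+,W_+)$ of (1) is linearly unstable to the wavenumber $k>0$ if and only if $k<\sqrt m$ and $N(k)<\nu$.*
2. *Suppose $a^2\ge4m^3$, as is always the case when $m\le1$. Let $\nu_*=\min N$. There is no Hopf point for $\nu<\nu_*$, and one for $\nu=\nu_*$. For $\nu>\nu_*$ there are exactly two, $(k_-,c_-)$ and $(k_+,c_+)$. Both are simple, and the unstable band is $k_-<k<k_+$.*
3. *Without the assumption $a^2\ge 4m^3$, the conclusions for $\nu>\nu_*$ hold for all $\nu\ge\nu_1(a,m)$.*
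4. *If $\alpha<1$ and $q\ge1+\alpha$, then of two Hopf points, the one with smaller $k$ has the larger speed.*

*Proof of 1.* The first assertion follows from (4) and (5), since $\Phi\le0$ when $X\le0$.

The growth rates $\lambda$ of the mode $e^{ikx}$ solve
$$(X-\lambda)(P-i\sigma r+\lambda)=\gamma .$$
Fix $k$ and increase $r$ from $0$. At $r=0$ both roots are stable, because $b>X$ and $\gamma>bX$. A root is imaginary only when $X>0$ and $r=R(k)$. As $r\to\infty$, one root tends to $X$. This proves the second assertion.

*Identities along the curve.* Let a dot denote $r\,d/dr$ along $X=\mathcal X(r)$, and set

$$
\eta=\frac{sr}P,\quad \rho=\frac XP,\quad \kappa=\frac\rho{1-\rho},\quad S=\frac{T^2}{1+T^2},\quad g=1-\frac X{X_0},
$$

$$
E=-\frac{\dot X}X>0,\quad F=E+\eta,\quad e=E-\eta,\quad H=1+2S\kappa .
$$

The curve is $XP=\gamma(1-S)$, and $b/P=1-\eta$. Therefore

$$
g=\eta+S(1-\eta),\qquad \rho=\rho_0(1-\eta)(1-g),
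$$

$$
\dot\eta=\eta(1-\eta),\qquad \dot g=(1-g)E,\qquad \dot\kappa=-\kappa(1+\kappa)F,\qquad \dot S=(1-S)e .
$$

Differentiating $T=\sigma r(1+\kappa)/P$ also gives $\dot S=2S(1-S)(1-\eta-\kappa F)$. Comparing the two expressions for $\dot S$, we find

$$
e=\frac{2S(1-\eta-2\eta\kappa)}H,\qquad F=\frac{2g}H. \tag{6}
$$

*Proof of 2.* Here $\rho_0\le1/2$. We claim that

$$
\dot E/E-E<2/\beta. \tag{7}
$$

From $\rho\le(1-\eta)(1-g)/2$ we get
$$\kappa\le\frac{1-g}{1+g}\le\frac{1-\eta}{1+\eta}.$$
By (6), it follows that $0\le e\le2S/H$. Since $S\le g$,

$$
2S\kappa(1+\kappa)\le\frac{4g(1-g)}{(1+g)^2}\le\frac12 .
$$

Thus $2S\kappa(1+\kappa)/H<1/2$, because either $S=0$ or $H>1$. Next,
$$\dot H=2\kappa(1-S)e-2S\kappa(1+\kappa)F\ge-2S\kappa(1+\kappa)F .$$
Differentiating $E=2g/H-\eta$ then yields

$$
\dot E<\frac{2(1-g)}HE+\frac{F^2}2-\eta(1-\eta).
$$

Moreover, $2(1-g)/H=2-4S\kappa/H-F\le2-2\kappa e-F$. Substituting, we obtain

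$$
\frac{\dot E}E-E<1+\frac eE\Big(1-2\kappa E-\frac32F\Big)\le1+\frac eE\big(1-(3+2\kappa)\eta\big). \tag{8}
$$

This proves (7) for $\alpha=0$, where $\eta=0$, and for $\alpha=1$, where $e=0$.

For $0<\alpha<1$ put $y=e/\eta$. The product formula for the cosine gives $\sigma\le1-\alpha^2$, so $s^2/\sigma^2\ge2\alpha^2/(1-\alpha^2)$. From $e\le2T^2=2(\sigma/s)^2\eta^2(1+\kappa)^2$ and $\kappa\le1$, we get

$$
(3+2\kappa)\eta\ge\frac58\,\frac{s^2}{\sigma^2}\,y\ge\frac{\alpha^2y}{1-\alpha^2}.
$$

The right side of (8) is therefore at most

$$
1+\frac y{1+y}\Big(1-\frac{\alpha^2y}{1-\alpha^2}\Big)=\frac2\beta-\frac{(1-\alpha-\alpha y)^2}{(1-\alpha^2)(1+y)} ,
$$

which proves (7).

Inequality (7) says that $XE\,r^{-2/\beta}$ has negative derivative. Equivalently, $\mathcal X$ has positive second derivative with respect to $r^{2/\beta}=\nu^{2/\beta}k^2$. Hence $m-k^2-\mathcal X(\nu k^\beta)$ is strictly concave in $k^2$. It is negative at $k=0$ and for large $k$. Its zeros are the Hopf wavenumbers, and it is positive exactly at the unstable ones. This gives part 2.

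*Proof of 3.* We have $kN'/N=2k^2/(XE)-\beta$, with $0<E\le2$ by (6). As $k\to0$, $E$ has a positive limit that is continuous in $\alpha$. So, uniformly in $\alpha$, $N'<0$ near $0$, $N'>0$ near $\sqrt m$, and $N$ is bounded in between.

*Proof of 4.* At a Hopf point, (4) reads

$$
c=\sigma\nu^{1/\beta}\kappa\,r^{\alpha/\beta}. \tag{9}
$$

By (6) and $S\le g$, we have $(1+\kappa)F\ge\min\{2g,1\}$. For $X<m$, we have $2g>1-1/q\ge\alpha/\beta$. Since $\dot\kappa/\kappa=-(1+\kappa)F$, the function $\kappa r^{\alpha/\beta}$ is strictly decreasing there. ∎

### 3.2. Dependence on the transport parameters

We write $c_\alpha^{HB}=c_-$ for the speed at the long-wave Hopf point. Let $r_0=R(0)$, the unique positive root of

$$
(b+sr)\Big(1+\frac{\sigma^2r^2}{(b-m+sr)^2}\Big)=2q .
$$

**Theorem 4.** *As $\nu\to\infty$, uniformly in $\alpha\in[0,1]$,*

$$
c_\alpha^{HB}=C_\alpha\,\nu^{1/(1+\alpha)}\big(1+O(\nu^{-2/(1+\alpha)})\big),\qquad C_\alpha=\frac{m\sigma\,r_0^{\alpha/\beta}}{b-m+sr_0}, \tag{10}
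$$

*and $c_+=O(\sigma/\nu)$. For all large $\nu$, the speed $c^{HB}_\alpha$ is strictly decreasing in $\alpha\in[0,1]$ and vanishes at $\alpha=1$.*

*Proof.* Put $h=\nu^{-2/\beta}$. The Hopf condition is $m-\mathcal X(r)=hr^{2/\beta}$. Since $\mathcal X'(r_0)<0$, it has a smooth solution $r(\alpha,h)$ with $r(\alpha,0)=r_0$. Its wavenumber tends to zero, so it is $k_-$.

By (9), $c_\alpha^{HB}=\sigma\nu^{1/\beta}G(\alpha,h)$, where $G$ is smooth and positive for $\alpha\in[0,1]$ and small $h\ge0$. This gives (10). For $\alpha<1$ and large $\nu$, it also gives

$$
\partial_\alpha\log c_\alpha^{HB}=-\frac{\pi s}{2\sigma}-\frac{\log\nu}{\beta^2}+O(1)<0 .
$$

Finally, $k_+\to\sqrt m$ and $\gamma=\rho P^2(1+T^2)\ge\rho r^2$. Hence $c_+=\sigma\kappa r/k_+=O(\sigma/\nu)$. ∎

For $\alpha=0$, formula (10) recovers Sherratt's speed. For $0<\alpha<1$, it shows that a formula proportional to $\nu$ cannot hold.

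### 3.3. Pattern formation

Put $V=1/U$. The first equation of (2) becomes
$$W=mV+cV'+V''-2V'^2/V .$$
Insert this in the sum of the two equations and write $V=(1+v)/U_+$. The system is then equivalent to the scalar equation

$$
\Lambda v-\frac v{1+v}-2K\Big(\frac{v'^2}{1+v}\Big)=0. \tag{11}
$$

Here $K$ and $\Lambda$ are the Fourier multipliers with symbols

$$
K(k)=\frac{B(k)}{qA(k)},\qquad \Lambda(k)=(m-k^2+ick)K(k)=1+\frac{\Delta(k,c)}{qA(k)} .
$$

At a Hopf point with $\Lambda(2k)\ne1$, define $Y=k\,\partial_k\Lambda$, $J=c\,\partial_c\Lambda$, and

$$
v_0=\frac{2q-4k^2/m}{q-1},\qquad v_2=-\frac{1+2k^2K(2k)}{\Lambda(2k)-1},
$$

$$
\ell=2v_0+2v_2-3+2k^2K(k)(1-4v_2).
$$

**Theorem 5.** *Let $(k,c)$ be a simple Hopf point such that $(nk,c)$ is not a Hopf point for any integer $n\ge2$. Then a smooth branch of periodic waves bifurcates from it. For small $\varepsilon>0$ the wave has speed $c(\varepsilon)$, minimal period $2\pi/k(\varepsilon)$, and profile*

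$$
U=U_+\big(1-2\varepsilon\cos(k(\varepsilon)z)+O(\varepsilon^2)\big).
$$

*If $\alpha<1$, then*

$$
\frac{c(\varepsilon)}c=1-\frac{\operatorname{Im}(\bar Y\ell)}{\operatorname{Im}(\bar YJ)}\,\varepsilon^2+O(\varepsilon^4). \tag{12}
$$

In cases 2 and 3 of Theorem 3, the hypotheses always hold at $k_+$. They hold at $k_-$ whenever $c_-\neq c_+$. For $\alpha<1$, this is so if $q\ge1+\alpha$ or if $\nu$ is large.

*Proof.* Rescale the period to $2\pi$. The left side of (11) is a smooth, translation-equivariant map of $(v,k,c)$, for small $v\in H^3$, into $H^{3-\beta}$.

Its linearization is diagonal, with entries $\Lambda(nk)-1$. These are comparable to $|n|^\beta$ for large $|n|$ and vanish only at $n=\pm1$; note that $\Lambda(0)=1/q$. The Lyapunov–Schmidt reduction with circle symmetry [11] therefore gives one complex equation $\varepsilon\,\mathcal F(\varepsilon^2,k,c)=0$, with $\mathcal F(0,k,c)=\Lambda-1$.

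To compute the next term, substitute

$$
v=2\varepsilon\cos kz+\varepsilon^2\big(v_0+2\operatorname{Re}(v_2e^{2ikz})\big)+O(\varepsilon^3)
$$

in the expansion of (11),
$$(\Lambda-1)v+v^2-v^3-2K(v'^2-vv'^2)+\dots=0 .$$
The modes $0$ and $2$ give the stated $v_0$ and $v_2$. At order $\varepsilon^3$, the coefficients of $e^{ikz}$ in $v^2$, $v^3$, $v'^2$ and $vv'^2$ are $2v_0+2v_2$, $3$, $4k^2v_2$ and $k^2$. Hence $\partial_{\varepsilon^2}\mathcal F=\ell$ at the Hopf point.

The real Jacobian of $\Delta$ in $(k,c)$ is invertible. Indeed, $\partial_c\operatorname{Im}\Delta=k(P-X)>0$, and along $\operatorname{Im}\Delta=0$ the $k$-derivative of $\operatorname{Re}\Delta$ is $-k^\beta N'(k)\,\partial_r\Phi\ne0$. The implicit function theorem gives the branch, and bootstrapping in (2) gives smoothness.

Finally, $\mathcal F=0$ gives
$$Y\log\frac{k(\varepsilon)}k+J\log\frac{c(\varepsilon)}c=-\ell\varepsilon^2+O(\varepsilon^4).$$
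Multiplying by $\bar Y$ and taking imaginary parts yields (12). ∎

The simulations in [1] use $a=2$ and $m=0.45$, and suggest that patterns lie below the Hopf speed. We prove this for large $\nu$, on a range that includes those values of $a$ and $m$.

**Theorem 6.** *Let $m\le1$, $a\ge4m$ and $0\le\alpha<1$. For all large $\nu$, the branch from $k_-$ satisfies $c(\varepsilon)<c_\alpha^{HB}$ for small $\varepsilon>0$. In particular, periodic waves exist for every speed slightly below $c_\alpha^{HB}$.*

*Proof.* It suffices to show that the numerator and denominator in (12) have positive limits as $\nu\to\infty$. In this limit $k\to0$, $r\to r_0$ and $ck\to\omega>0$. The assumption $a\ge4m$ gives $q>13$.

Write $\omega=mt$, $t=\tan\psi$ and $d=\sin2\psi$. The limiting Hopf condition is

$$
1-i\omega+r_0(s-i\sigma)=qe^{-2i\psi}. \tag{13}
$$

Its real part shows that $0<t<1$. Since $\arctan\omega\le\psi$, comparison of arguments in (13) gives $2\psi<\pi(1-\alpha)/2$. In particular, $t<1/2$ when $\alpha\ge1/2$.

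The limits of $Y$, $J$ and $\ell$ are

$$
Y=\beta+id-\frac{(\beta-i\alpha\omega)e^{2i\psi}}q,\qquad J=id-\frac{i\omega e^{2i\psi}}q,\qquad \ell=\frac{q+3}{q-1}-\frac2{\Lambda_2-1},
$$

where

$$
\Lambda_2=e^{i\chi}\Big(2^\beta-\frac{\big(2^\beta-1-i\omega(2^\beta-2)\big)e^{2i\psi}}q\Big),\qquad \tan\frac\chi2=\frac t{1+2t^2}.
$$

We use $\omega d\le1-\cos2\psi$ and $0\le\omega\cos2\psi\le d/2$. These give

$$
\operatorname{Re}Y\ge\beta(1-1/q),\qquad 0<\operatorname{Im}Y\le d(1-1/q),
$$

$$
0\le\operatorname{Re}J\le d/q,\qquad \operatorname{Im}J\ge d(1-1/q).
$$

Hence $\operatorname{Im}(\bar YJ)>0$. Moreover, $\operatorname{Im}(\bar Y\ell)>0$ will follow once we show that $\operatorname{Im}\ell>0$ and $\operatorname{Re}\ell<\beta\operatorname{Im}\ell/d$.

The same two inequalities give $\Lambda_2=e^{i\chi}(p-idp')$, with $1.9\le p\le2^\beta$ and $0\le p'\le1/4$. Also $\cos\chi\ge7/9$ and $\sin\chi=jd$, where $j=(1+2t^2)/(1+4t^2)\ge3/5$. Thus

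$$
\operatorname{Im}\Lambda_2\ge d\big(jp-\tfrac14\big)>0,\qquad \operatorname{Re}\Lambda_2\ge\tfrac79p,\qquad |\Lambda_2|^2\le p^2+\tfrac1{16}.
$$

The first inequality gives $\operatorname{Im}\ell>0$. Using $(q+3)/(q-1)\le4/3$ and $2\beta\ge2^\beta\ge p$, we get

$$
|\Lambda_2-1|^2\Big(\operatorname{Re}\ell-\frac\beta d\operatorname{Im}\ell\Big)\le\Big(\frac43-j\Big)p^2-\frac{365}{108}\,p+\frac{41}{12}.
$$

If $\alpha\le1/2$, then $j\ge3/5$ and $1.9\le p\le3$. If $\alpha\ge1/2$, then $j\ge3/4$ and $1.9\le p\le4$. In each case the convex quadratic is negative at both endpoints, and hence throughout the interval. ∎

**Remark 1.** For $\alpha=0$ and $q=3$, the limits are $Y=\frac89+\frac23id$ and $\ell=2+\frac32id$, so $\operatorname{Im}(\bar Y\ell)=0$. This agrees with the change of direction found in [3] at $(1+\nu/c)m=4$.

### 3.4. Examples of physical applications

Take $a=2$, $m=0.45$ and $\alpha=1/2$, so that $\gamma\approx15.93$. Hand substitution in (5) shows that $\Phi-\gamma$ changes sign on the intervals below, and (4) then gives the speed.

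| $\nu$ | $k_-$ | Exact $c_\alpha^{HB}$ | Eq. (24) of [1], $k_\alpha=0$ | Oscillatory speed tabulated in [1] |
|---|---|---|---|---|
| 460 | $(0.114,\,0.115)$ | 1.56 | 1.59 | 1.539 |
| 380 | $(0.131,\,0.132)$ | 1.36 | 1.32 | 1.337 |

Both tabulated speeds lie between 1% and 2% below the exact Hopf speed. Their ratio is $1.15$, as is the ratio of the exact speeds. A law proportional to $\nu$ would give $1.21$.

## 4. Migration Speed of Patterns of Any Amplitude

Bifurcation theory describes only waves close to the uniform state. We now bound the speed of every periodic wave. For $0<\mu<2$, put

$$
\Theta_\mu(\omega)=\omega^\alpha\,\frac{(\mu^2-\omega^2)\sigma-2\mu\omega s}{\mu(2-\mu)+\omega^2},\qquad C_\alpha^*=\Big(\sup_{\omega>0}\Theta_m(\omega)\Big)^{1/\beta}.
$$

Then $C_0^*=m/(2-m)$, $C_1^*=0$, and $C^*_\alpha>0$ for $\alpha<1$. This constant does not depend on $a$.

**Theorem 7.** *Let $\alpha\in[0,1]$ and $C>C_\alpha^*$. There is $c_0=c_0(a,m,\alpha,C)$ such that, for every $\nu>0$, every periodic wave satisfies*

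$$
c\le\max\{c_0,\;C\nu^{1/(1+\alpha)}\}. \tag{14}
$$

*The constant is sharp: $\sup_{a>2m}C_\alpha=C_\alpha^*$, and the supremum is attained when $0<\alpha<1$.*

The proof is a frequency-domain argument in the spirit of Popov [12], based on the identity $\int U'/U=0$. The difficulty is that $U$ has no positive lower bound uniform in the period. We avoid it through a change of variable that is regular at $U=0$.

*Proof.* Suppose a periodic wave has $c>C\nu^{1/\beta}$. Use $\xi=z/c$ as the variable, and put $\delta=c^{-2}$ and $\tau=\nu c^{-\beta}<C^{-\beta}$. With $f=U^2W$, the system is

$$
\delta U''+U'-mU+f=0,\qquad \tau D^\beta W+W'-W+a=f. \tag{15}
$$

We show that this is impossible for small $\delta$. Below, $M$ denotes positive constants depending only on $a,m,\alpha,C$. In particular, they do not depend on the period. Norms and inner products are those of $L^2$ over one period.

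Let $\mu>0$ solve $\delta\mu^2+\mu=m$. Then $\mu\to m$ as $\delta\to0$, and we may assume $m/2\le\mu\le m$.

*Step 1: a uniform bound on $U$.* Fix $0\le\phi\in C_c^\infty$ with $\phi\ge1$ on $[0,1]$. Test the second equation of (15) with translates of $\phi$. By Lemma 1, for every $y$,

$$
\int_y^{y+1}f\le a\big(\|\phi\|_{L^1}+\|\phi'\|_{L^1}+C^{-\beta}\|D^{\beta*}\phi\|_{L^1}\big).
$$

The Green function of $m-\partial-\delta\partial^2$ on the line is positive and at most $e^{-\mu|\xi|}$. Hence $U\le M$.

*Step 2: a regular variable.* Let $V=1/U$ and $Z=V'+\mu V$. Direct substitution turns the first equation of (15) into

$$
U'=\mu U-U^2Z,\qquad \delta Z'+(1+3\delta\mu)Z-2\delta UZ^2=W. \tag{16}
$$

The function $\vartheta=UZ=\mu-U'/U$ has mean $\mu$ and satisfies

$$
\delta\vartheta'=UW-\vartheta(1+2\delta\mu-\delta\vartheta).
$$

Evaluating at its minimum shows that $\vartheta>0$. Wherever $\vartheta=1/(4\delta)$, we have $\delta\vartheta'\le M-3/(16\delta)<0$ for small $\delta$. Since $\vartheta$ is periodic and its mean is below that level, $\vartheta<1/(4\delta)$ everywhere. Evaluating (16) at a maximum of $Z$ now gives $0<Z\le2a$.

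*Step 3: derivative estimates.* Differentiate the water equation and multiply by $W'$. Since $\langle D^\beta W',W'\rangle\le0$,

$$
\int(1+U^2)W'^2\le2a\int U|U'||W'| .
$$

Thus $\|W'\|\le2a\|U'\|$. Differentiating the second equation of (16) gives

$$
\delta Z''+(1+3\delta\mu-4\delta UZ)Z'=W'+2\delta Z^2U'.
$$

For small $\delta$, the coefficient of $Z'$ is at least $1/2$. Multiply by $Z'$ and integrate, and then differentiate the first equation of (16). We obtain

$$
\|Z'\|\le M\|U'\|,\qquad \|U''\|\le M\|U'\|. \tag{17}
$$

*Step 4: an almost vanishing integral.* Let $\mathcal R=(\mu+\partial)^{-1}$, whose norm is at most $1/\mu$. Since $\mathcal RZ=V$,
$$\langle U',\mathcal RZ\rangle=\int U'/U=0 .$$
Therefore (16) gives

$$
\langle U',\mathcal RW\rangle=\delta\langle U',\mathcal RZ'\rangle-2\delta\langle U',\mathcal R(UZ^2)\rangle .
$$

By (17), $|\langle U',\mathcal RZ'\rangle|\le M\|U'\|^2$. For the other term, use $\mathcal R=\mu^{-1}(1-\mathcal R\partial)$ and $\|(UZ^2)'\|\le M\|U'\|$. It remains to estimate $\langle U',UZ^2\rangle$. Integration by parts and (16) give

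$$
\langle U',UZ^2\rangle=-\int U^2ZZ'=\mu\langle U',Z\rangle+\langle U',Z'\rangle .
$$

Also $\langle U',Z\rangle=\langle U',V'\rangle=\langle U',\mathcal RZ'\rangle$. Every term is thus at most $M\|U'\|^2$ in absolute value, and

$$
|\langle U',\mathcal RW\rangle|\le M\delta\|U'\|^2. \tag{18}
$$

*Step 5: positivity in frequency.* For a Fourier frequency $\omega>0$, put

$$
\mathcal B=1-i\omega+\tau\omega^\beta(s-i\sigma),\qquad \mathcal L=\mathcal B\,\frac{\mu+i\omega}{\mu-i\omega}.
$$

Then $|\mathcal L|=|\mathcal B|\ge1$. Eliminating $f$ from (15), and factoring
$$m-i\omega+\delta\omega^2=(\mu-i\omega)(1+\delta\mu+i\delta\omega),$$
we obtain

$$
\widehat{\mathcal RW}=-(1+\delta\mu+i\delta\omega)\,\hat U/\mathcal L .
$$

A direct computation gives

$$
\operatorname{Im}\mathcal L=\omega\,\frac{\mu(2-\mu)+\omega^2}{\mu^2+\omega^2}\,\big(1-\tau\Theta_\mu(\omega)\big). \tag{19}
$$

Normalize the Fourier coefficients so that $\|U'\|^2=\sum_{\omega>0}\omega^2|\hat U|^2$. Parseval's identity then yields

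$$
\langle U',\mathcal RW\rangle\ge(1+\delta\mu)\sum_{\omega>0}\frac{\omega\operatorname{Im}\mathcal L}{|\mathcal B|^2}\,|\hat U|^2-\delta\|U'\|^2 .
$$

The function $\Theta_\mu$ is negative for $\omega>\mu$, so its supremum is continuous in $\mu$. Since $C>C_\alpha^*$, for small $\delta$ we have $1-\tau\Theta_\mu\ge1/M$ at all frequencies. Every term of the sum is therefore nonnegative.

By (17), there is $\Omega$, depending only on $a,m,\alpha,C$, such that the frequencies $\omega\le\Omega$ carry at least half of $\|U'\|^2$. On these frequencies, (19) gives $\omega\operatorname{Im}\mathcal L/|\mathcal B|^2\ge\omega^2/M$. Hence

$$
\langle U',\mathcal RW\rangle\ge(1/M-\delta)\|U'\|^2 .
$$

For small $\delta$, this and (18) force $U'\equiv0$. Step 3 then gives $W'\equiv0$, a contradiction. This proves (14).

*Step 6: sharpness.* Theorems 4 and 5 together with (14) give $C_\alpha\le C_\alpha^*$ for $\alpha<1$. For $\alpha=1$ both constants vanish. For $\alpha=0$, $C_0=m/(1+q-m)$ tends to $C_0^*$ as $a\downarrow2m$.

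For $0<\alpha<1$, let $\omega_*\in(0,m)$ maximize $\Theta_m$. Take $\mu=m$ and $\tau=1/\Theta_m(\omega_*)$. By (19), $\mathcal L(\omega_*)$ is real. Its two factors have arguments in $(-\pi/2,0)$ and $(0,\pi/2)$, so $\mathcal L(\omega_*)=|\mathcal B|>1$.

Choose $a>2m$ so that $q=\mathcal L(\omega_*)$. Then
$$(m+i\omega_*)(\mathcal B+q)=2mq .$$
This is (3) with $X=m$, $r=\tau\omega_*^\beta$, and $ck$ replaced by $\omega_*$. Hence $r=r_0$ and $\omega_*=m\sigma r_0/(b-m+sr_0)$. By (10),
$$C_\alpha=\omega_*r_0^{-1/\beta}=\tau^{-1/\beta}=C_\alpha^* .\qquad∎$$

**Corollary 8.** *Let $\alpha<1$, and let $c_{\max}(\nu)$ be the supremum of the speeds of all periodic waves. Then*

$$
0<C_\alpha\le\liminf_{\nu\to\infty}\frac{c_{\max}(\nu)}{\nu^{1/(1+\alpha)}}\le\limsup_{\nu\to\infty}\frac{c_{\max}(\nu)}{\nu^{1/(1+\alpha)}}\le C_\alpha^* .
$$

*For $0<\alpha<1$ and the rainfall chosen in Step 6, $c_{\max}(\nu)\sim c_\alpha^{HB}$.*

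*Proof.* The lower bound follows from Theorems 4 and 5, and the upper bound from Theorem 7. ∎

**Remark 2.** By Proposition 2, the bound (14) also applies to the Caputo initial value problem of [1]. Let $0<\alpha<1$ and let $\nu$ be large. At a speed equal to a fixed positive multiple of $\nu$, no solution of that problem approaches a nonconstant periodic pattern.

## 5. Conclusions

The Hopf points of the fractional vegetation-water model are given exactly by (4) and (5). When $a^2\ge4m^3$, there is a single threshold in $\nu$, above which there are exactly two of them. Periodic waves bifurcate from these points under a nonresonance condition, in the direction given by (12).

The fractional order determines the exponent of the migration law. For $\alpha<1$, both the Hopf speed and the largest speed of any periodic pattern grow like $\nu^{1/(1+\alpha)}$, and $C_\alpha^*$ is the optimal constant over all rainfall levels.

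We have not proved that the waves are stable under (1), or that solutions of the Caputo initial value problem converge to them. The thresholds on $\nu$ in Theorems 4 and 6, and the constant $c_0$ in Theorem 7, are not explicit.
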